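\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Bi-rotational shrinkers in higher dimensions]{Classification of bi-rotational shrinkers for the mean curvature flow in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that for $m,n\geq 3$ and $m+n\geq 8$ every properly embedded $O(m)\times O(n)$-invariant shrinker of the mean curvature flow in $\mathbb{R}^{m+n}$ is the round sphere, a round cylinder, or a doughnut $S^1\times S^{m-1}\times S^{n-1}$. In particular, none is asymptotically conical.
\end{abstract}
\maketitle

The subject of this note is the mean curvature flow of hypersurfaces in $\mathbb{R}^N$, that is, the gradient flow $\partial_tX=-H\nu$ of the area. The flow commutes with parabolic scaling, and its singularities are modelled on the self-similar solutions $\sqrt{-t}\,\Sigma$, $t<0$. The hypersurface $\Sigma$ is called a shrinker and satisfies
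\begin{equation}\label{shr}
H=\tfrac12\langle X,\nu\rangle\,.
\end{equation}
Throughout, $\Sigma$ is smooth, connected, without boundary and properly embedded.

We study bi-rotational shrinkers, meaning those in $\mathbb{R}^m\times\mathbb{R}^n$ which are invariant under $O(m)\times O(n)$, where $m,n\geq2$. Put
\[
p=m-1,\qquad q=n-1,\qquad \ell=p+q,\qquad R^2=2\ell+2 .
\]
Such a shrinker is described by a profile curve $\gamma$ in the quadrant of the variables $x=|X_1|$, $y=|X_2|$. In terms of the arclength $s$, Eq.\eqref{shr} becomes
\begin{equation}\label{ode}
x_s=\cos\theta,\quad y_s=\sin\theta,\quad
\theta_s=\Big(\frac x2-\frac px\Big)\sin\theta-\Big(\frac y2-\frac qy\Big)\cos\theta\,.
\end{equation}
There are four explicit solutions: the sphere $x^2+y^2=R^2$, the cylinders $x^2=2p$ and $y^2=2q$, and the minimal cone $py^2=qx^2$, which is singular at the origin. A simple closed solution in the open quadrant generates a \emph{doughnut} $S^1\times S^{m-1}\times S^{n-1}$. Which other embedded solutions are there?

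Without symmetry, shrinkers have been classified when $H\geq0$ \cite{h,cm} and when they are surfaces of genus zero in $\mathbb{R}^3$ \cite{br}. The closest classification to ours is that of Kleene and M\o ller \cite{km}: an embedded shrinker of revolution is a plane, a sphere, a cylinder, or a torus $S^1\times S^{N-2}$ like that of Angenent \cite{a}. The bi-rotational class is richer (see the survey \cite{dln}). McGrath \cite{mg} found doughnuts for $m=n$, and Chang and Spruck \cite{cs} constructed ends asymptotic to isoparametric cones. For $m+n\leq7$, Angenent, Ilmanen and Vel\'azquez \cite{aiv} found complete asymptotically conical examples. Bi-rotational minimal hypersurfaces were classified in \cite{abprs}.

\begin{rem}
Let us spell out the boundary conditions. No hyperplane is invariant under $O(m)\times O(n)$, so $\Sigma$ misses the origin. Near a point of the $y$-axis, smoothness of $\Sigma$ means that $y^2$ is a smooth function of $x^2$ along $\gamma$, and similarly near the $x$-axis. Hence $\gamma$ is either a simple closed curve in the open quadrant, or a simple arc each of whose ends meets an axis orthogonally or goes to infinity. We shall use the standard fact that a solution of \eqref{ode} is determined by a point and a direction, and also by an endpoint on an axis.
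\end{rem}

The examples of \cite{aiv} come from the oscillation of solutions about the cone, which stops when $m+n\geq8$. This only removes one way of constructing solutions. As far as we know, neither the existence of asymptotically conical examples in these dimensions nor the bi-rotational counterpart of the theorem of Kleene and M\o ller has been decided. We settle both questions as follows.

\begin{theorem}\label{t1}
Let $m,n\geq3$ and $m+n\geq8$. Then every bi-rotational shrinker is the sphere, one of the two cylinders, or a doughnut.
\end{theorem}

The case of a two-dimensional factor is treated in Theorem~\ref{t3}. The first half of the proof works in every dimension.

\begin{theorem}\label{t2}
Let $m,n\geq2$. If a bi-rotational shrinker is neither the sphere nor a doughnut, then its profile curve starts on an axis and $|X|$ increases strictly along it. In particular, a bi-rotational shrinker has at most one end.
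\end{theorem}

The main idea is borrowed from Bizo\'n and Wasserman \cite{bw}, who excluded equivariant shrinkers of the harmonic map flow in dimensions $d\geq7$. They differentiate the equation for the profile $f(r)$ and show that $h=r^3f'$ is monotone and grows too fast for the condition at infinity. We apply this to $f=y^2/(x^2+y^2)$ on each piece of $\gamma$ where $|X|$ is monotone (Lemma~\ref{l2}). A comparison of neighbouring pieces, in the spirit of Frankel \cite{fr}, then shows that there is only one piece. The dimension enters last, through barriers which locate the intersections of $\gamma$ with the cone.

From now on $\gamma$ is not the sphere. Let $x=r\cos\varphi$, $y=r\sin\varphi$, $z=r^2$, $\psi=\log r$ and $\alpha=\theta-\varphi$. Then \eqref{ode} reads
\begin{equation}\label{polar}
r_s=\cos\alpha,\quad r\varphi_s=\sin\alpha,\quad
r\alpha_s=\tfrac12(z-R^2)\sin\alpha+\chi(\varphi)\cos\alpha\,,
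\end{equation}
where $\chi=q\cot\varphi-p\tan\varphi$ is strictly decreasing and vanishes on the cone $\varphi=\varphi_*$. By uniqueness, $\gamma$ is nowhere tangent to the sphere or to the cone. Call an interior critical point of $r$ a \emph{turn}, and an interior critical point of $\varphi$ a \emph{fold}. By \eqref{polar} both are nondegenerate. The maxima of $r$ lie in $r>R$ and its minima in $r<R$, while the maxima of $\varphi$ lie in $\varphi>\varphi_*$ and its minima in $\varphi<\varphi_*$. The turns cut $\gamma$ into \emph{radial arcs} and the folds cut it into \emph{angular arcs}.

An angular arc is a graph $\psi(\varphi)$ satisfying
\begin{equation}\label{ang}
\frac{\psi''}{1+\psi'^2}+\chi\,\psi'=\frac12(R^2-e^{2\psi})\,.
\end{equation}
At an endpoint on the $y$-axis this gives
\begin{equation}\label{axis}
\psi'=0,\qquad (p+1)\,\psi''=\tfrac12(R^2-e^{2\psi})\neq0\,,
\end{equation}
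and the same holds on the $x$-axis with $q$ in place of $p$. Thus each radial arc runs from an inner end in $r<R$ (a turn or a point of an axis) to an outer end in $r>R$ (a turn, a point of an axis, or infinity). Since $\gamma$ is proper, there are finitely many radial arcs.

Along a radial arc, oriented outwards, we have $|\alpha|<\pi/2$ and
\[
\frac{d\varphi}{d\psi}=\tan\alpha,\qquad \frac{d\alpha}{d\psi}=\tfrac12(z-R^2)\tan\alpha+\chi(\varphi)\,.
\]
This has the following consequence.
\begin{itemize}
\item[$(*)$] If two solutions satisfy $\varphi_1(\psi)>\varphi_2(\psi)$ for all large $\psi$, then $\varphi_1-\varphi_2$ is nondecreasing for large $\psi$.
\end{itemize}
Indeed, once $\alpha_1-\alpha_2$ is negative for large $\psi$ it keeps decreasing, and then $\varphi_1-\varphi_2\to-\infty$. Taking the cone as one of the two solutions, we see that an angular arc cannot go to infinity while approaching $\varphi_*$ from one side. Together with the location of the folds, this shows that \emph{every angular arc crosses the cone exactly once}.

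On a radial arc we regard $u=y^2$ and $v=x^2=z-u$ as functions of $z$. By Remark~1 and \eqref{axis} they are smooth up to an end on an axis. Let $w=u/z=\sin^2\varphi$ and
\[
h=\tfrac12\,r^3\,\frac{dw}{dr}=zu'-u\,.
\]
The zeros of $h$ are the folds, and $|h|\to\infty$ at a turn. Define
\begin{gather*}
G=vu'^2+u(1-u')^2=\frac{uv+h^2}{z},\qquad P=\frac{u'(1-u')}{G},\\
F=2q-u+(z-R^2)u',\qquad S=\sin^2\theta=\frac{vu'^2}{G}=u'+Ph\,.
\end{gather*}
We have $\sin\theta=xu'/\sqrt G$ and $\cos\theta=y(1-u')/\sqrt G$. It follows that $\sqrt G\,\theta_s=2uvu''/G-Ph$ and $S'=P\sqrt G\,\theta_s$, while \eqref{ode} says that $2\sqrt G\,\theta_s=F+2u'$. Hence
\begin{equation}\label{equ}
u''=\frac{G}{4uv}\,K,\qquad K:=F+2S\,.
\end{equation}
Since $F'=(z-R^2)u''$ and $2S'=P(K-2Ph)$, differentiation gives
\begin{equation}\label{eqh}
h'=\frac{zG}{4uv}\,K,\qquad K'=aK-2P^2h,\qquad a:=\frac{G(z-R^2)}{4uv}+P\,.
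\end{equation}
Note that $zG\geq uv$ and $|P|\leq 1/(2\sqrt{uv})$. At an end on an axis $G>0$ and $K=0$, so $F=0$ on the $y$-axis and $F=-2$ on the $x$-axis. Exchanging the factors $\mathbb{R}^m$ and $\mathbb{R}^n$ swaps $u$ with $v$ and reverses the sign of $h$.

\begin{lemma}\label{l1}
If the outer end of a radial arc is not a turn, then $F\leq0$ for $z\geq R^2$. If the inner end is not a turn, then $F\leq0$ for $z\leq R^2$. On an unbounded radial arc, $u\geq2q$ and $v\geq2p$ for $z>R^2$.
\end{lemma}
\begin{proof}
Wherever $F>0$ we have $u''\geq F/(4z)>0$, so $F'$ has the sign of $z-R^2$. Thus if $F$ is positive at some point, it increases as we move from that point away from $z=R^2$. This is impossible if we reach an axis, where $F\leq0$. It is also impossible if we reach infinity, because then $u'\to\infty$, although $u<z$.

On an unbounded arc, $(u-2q)/(z-R^2)$ has derivative $F/(z-R^2)^2\leq0$ for $z>R^2$, and its limit at infinity is nonnegative. So $u\geq2q$, and $v\geq 2p$ by symmetry.
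\end{proof}

\begin{lemma}\label{l2}
If $\gamma$ is not a cylinder, then every radial arc contains a fold.
\end{lemma}
\begin{proof}
Suppose that $h$ has no zero on some radial arc. By symmetry we may take $h<0$, so that $K'\geq aK$ by \eqref{eqh}.

We first show that $K\geq0$ at points arbitrarily close to the inner end. At a turn this holds because $h\to-\infty$ there and $h'$ has the sign of $K$. Near an axis we have $a<0$, so $K'>0$ wherever $K<0$. A negative value of $K$ would then be incompatible with $K=0$ on the axis.

It follows that $K\geq0$ on the whole arc. Hence $h$ is nondecreasing, and the outer end is not a turn. Near this end $a>0$. This is clear at an axis. At infinity Lemma~\ref{l1} gives $uv\geq z$, so $a\geq(z-R^2)/(4z)-1/(2\sqrt z)$. Thus $K$ is nonnegative and nondecreasing near the outer end. It must vanish there: on an axis $K=0$, and at infinity $h'\geq K/4$ while $h<0$.

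Now \eqref{eqh} gives $P=0$ near the outer end. Since $u'=w+h/z<1$, we get $u'=0$, and then $K=0$ gives $u=2q$. So $\gamma$ is a cylinder.
\end{proof}

The intersections of $\gamma$ with the cone are transversal and have no finite accumulation point. We can therefore number the angular arcs $\gamma_1,\gamma_2,\dots$ by increasing radius of their crossing points.

\begin{lemma}\label{l3}
The arcs $\gamma_j$ and $\gamma_{j+1}$ meet at a fold.
\end{lemma}
\begin{proof}
Write them as graphs $\psi_1<\psi_2$ over the largest common open interval $(\varphi_-,\varphi_+)$, which contains $\varphi_*$. No point of $\gamma$ lies strictly between these graphs, because the angular arc through such a point would cross the cone between them.

Let $\delta=\psi_2-\psi_1$. By \eqref{ang}, $\delta''<0$ wherever $\delta'=0$. So either $\delta'<0$ near $\varphi_+$ or $\delta'>0$ near $\varphi_-$. By symmetry we assume the former.

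If one of the arcs went to infinity as $\varphi\to\varphi_+$, both would, since $\delta$ is positive and decreasing. They would have the same limiting angle, contrary to $(*)$. If $\varphi_+=\pi/2$, both arcs would end on the $y$-axis. There $\delta'=0$ and $\delta''<0$ by \eqref{axis}, so $\delta'>0$ nearby, which is again a contradiction. Thus both arcs have finite limits at $\varphi_+<\pi/2$, and at least one of them ends there in a fold.

Suppose that $\delta(\varphi_+)>0$. Beyond a fold the curve cannot enter the region between the graphs. Hence $\psi_1'\to-\infty$ if $\gamma_j$ ends at $\varphi_+$, and $\psi_2'\to+\infty$ if $\gamma_{j+1}$ does. An arc which does not end there has finite slope. In every case $\delta'\to+\infty$, contrary to our assumption. So $\delta(\varphi_+)=0$, and since $\gamma$ is embedded, this point is a common fold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
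The claim is clear for the cylinders, so we exclude them. Since $\gamma$ is not closed, Lemma~\ref{l3} shows that, suitably oriented, it runs through $\gamma_1,\gamma_2,\dots$ in this order. At each fold it thus passes from one angular arc to another which lies farther out, so $r_s>0$ at every fold. By Lemma~\ref{l2}, $r_s>0$ on every radial arc. Hence there are no turns, and the inner end of $\gamma$ lies on an axis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Suppose that $\gamma$ is none of the listed curves. By Theorem~\ref{t2} it is a single radial arc, and we may assume that it starts on the $y$-axis, at $z=z_0$. From here on we use only $p\geq2$ and $\ell\geq6$.

By Lemma~\ref{l1}, $F\leq0$ on all of $\gamma$. By Lemma~\ref{l2} there are at least two angular arcs. Let $z_1<z_2$ be the points where the first two cross the cone $w=w_*:=q/\ell$. Then $w>w_*$ on $[z_0,z_1)$, $w<w_*$ on $(z_1,z_2)$, and $w'(z_2)>0$. Put $\varrho=\sqrt{2\ell}$. We shall prove that
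\begin{equation}\label{claim}
\begin{aligned}
&z_1\geq2.7, && z_2\leq15 &&\text{if }\ell=6,\\
&z_1\geq(\varrho-\tfrac32)^2, && z_2\leq(\varrho+\tfrac1{\sqrt2})^2 &&\text{if }\ell\geq7,
\end{aligned}
\end{equation}
and then that two crossings cannot be so close together. With a dot denoting $z\,d/dz$, Eq.\eqref{equ} reads
\begin{equation}\label{eqw}
4\ddot w=\Big(1+\frac{\dot w^2}{w(1-w)}\Big)F+2w+\frac{2\dot w^2}{w},\qquad F=(z-R^2)\dot w+2q-R^2w\,.
\end{equation}

\emph{Step 1: a Riccati inequality.} Where $w>w_*$, let
\[
\tau=\frac{\ell w-q}{p}\in(0,1],\qquad \Gamma=-\frac{\dot\tau}{\tau},\qquad J=(R^2-z)\Gamma\,.
\]
On the $y$-axis $\tau=1$ and $F=0$, which gives
\begin{equation}\label{J0}
J=2\ell(1+1/p)\leq3\ell\,.
\end{equation}
With $A=p(J-2\ell-4)$ and $B=2(q-p)$, Eq.\eqref{eqw} becomes
\begin{equation}\label{ric}
4\dot\Gamma=4\Gamma^2-J+2\ell+\Gamma^2\,\frac{\tau(B-A\tau)}{(q+p\tau)(1-\tau)}\,.
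\end{equation}
Suppose that $J>3\ell$, so that $A>\max(B,0)$. If $q\leq p$, the last fraction is negative. If $q>p$, it is at most $B^2/[q(4A-3B)]$, because the quadratic polynomial $B^2(1-\tau)-(4A-3B)\tau(B-A\tau)$ has discriminant $4B^3(B-A)<0$. Here $4A-3B=p(4J-8\ell-4)-6\ell$, and for fixed $\ell$ and $J$ the bound is largest when $p=2$. So in all cases
\begin{equation}\label{L}
4\dot\Gamma\leq4\Gamma^2-J+2\ell+L(J)\,\Gamma^2,\qquad L(J)=\frac{2(\ell-4)^2}{(\ell-2)(4J-11\ell-4)}\,,
\end{equation}
whenever $J>3\ell$.

For constants $c,g$ put $D=c-z$ and $E=R^2-c$, and consider
\[
\bar\Gamma=g+\frac cD,\qquad \bar J=(R^2-z)\bar\Gamma=c+gE+gD+\frac{Ec}{D}\,.
\]
A direct computation gives
\[
M:=4\dot{\bar\Gamma}-4\bar\Gamma^2+\bar J-2\ell=(E-8g-4)\frac cD+gD+(g-1)E+2-4g^2 .
\]
Below, $g$, $D$ and $E$ always have the same sign, so $\bar J\geq(\sqrt c+\sqrt{gE})^2$. We call $\bar\Gamma$ a \emph{barrier} on an interval if, on that interval,
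\begin{equation}\label{bar}
\bar J>3\ell\qquad\text{and}\qquad M>L(\bar J)\,\bar\Gamma^2 .
\end{equation}
In that case \eqref{L} gives $\dot\Gamma<\dot{\bar\Gamma}$ wherever $\Gamma=\bar\Gamma$. So the inequality $\Gamma<\bar\Gamma$ is preserved as $z$ increases.

\emph{Step 2: the bound on $z_1$.} Suppose that $\bar\Gamma$ is a barrier on $(0,c)$, where $g,E>0$. If $z_0<c$, then $\Gamma(z_0)<\bar\Gamma(z_0)$ by \eqref{J0}. Hence $\Gamma<\bar\Gamma$ persists, and $\tau$ cannot vanish before $z=c$. So $z_1\geq c$, which also holds trivially if $z_0\geq c$. It remains to choose $c$ and $g$.

For $\ell=6$ take $c=2.7$ and $g=0.7$. Then $L(J)=1/(2J-35)$ and
\begin{align*}
D\bar\Gamma&=4.59-0.7z, & DM&=0.648-0.43z+0.7z^2,\\
D(\bar J-18)&=15.66+3.61z+0.7z^2, & D(2\bar J-35)&=34.02+6.22z+1.4z^2 .
\end{align*}
Multiplying out, we find
\[
D^2\big[M(2\bar J-35)-\bar\Gamma^2\big]\geq0.97-4.2z+21z^2>0\,,
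\]
so \eqref{bar} holds.

For $\ell=7$ take $c=5.1>(\varrho-\frac32)^2$ and $g=0.7$. Then $L(J)=3.6/(4J-81)$ and
\begin{align*}
D\bar\Gamma&=8.67-0.7z, & DM&=6.63-3.23D+0.7D^2,\\
D(\bar J-21)&=31.62+1.13z+0.7z^2, & D(4\bar J-81)&=141.78+1.52z+2.8z^2 .
\end{align*}
Hence $DL(\bar J)\bar\Gamma^2\leq3.6\cdot8.67^2/141.78<2<2.9<DM$.

For $\ell\geq8$, that is $\varrho\geq4$, take $c=(\varrho-\frac32)^2$ and $g=\varrho/6$, so that $E=3\varrho-\frac14$. Since $\sqrt c\geq0.625\varrho$ and $\sqrt{gE}\geq0.699\varrho$, we have $\bar J>\frac74\varrho^2=\frac72\ell$. Using $\bar\Gamma\leq\bar J/E$ and $(\ell-4)^2\leq(\ell-2)(\ell-5)$, we get
\[
L(\bar J)\bar\Gamma\leq\frac{7\ell(\ell-5)}{(3\ell-4)E}\leq\frac{\frac76\varrho^2-8}{3\varrho-\frac14}\leq\frac\varrho2-1\,.
\]
On the other hand,
\[
M-\Big(\frac\varrho2-1\Big)\bar\Gamma=\Big[\Big(\frac76\varrho-\frac{13}4\Big)\frac cD+gD\Big]+\Big[\frac{11}{36}\varrho^2-\frac{23}8\varrho+\frac94\Big].
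\]
The first bracket is at least $2\big(\frac{17}{12}\cdot\frac{25}4\cdot\frac23\big)^{1/2}>4.8$, and the second exceeds $-4.6$. So \eqref{bar} holds again.

\emph{Step 3: the bound on $z_2$.} Suppose that $\bar\Gamma$ is a barrier on $(c,\infty)$, where $g,E<0$, and that $z_2>c$. Since $\Gamma\to-\infty$ as $z\searrow z_2$, we have $\Gamma<\bar\Gamma<g<0$ on the rest of $\gamma$. Thus $\dot\tau>|g|\tau$, and $\gamma$ must end on the $y$-axis at a finite value of $z$. There $J\geq\bar J>3\ell$, because $z>R^2$. This contradicts \eqref{J0}, so $z_2\leq c$. In choosing $c$ and $g$ we write $d=z-c>0$, so that
\[
M=(|E|-8|g|+4)\frac cd+\big[(|g|+1)|E|+2-4g^2\big]+|g|\,d\,.
\]

For $\ell=6$ take $c=15$ and $g=-\frac14$. Then $\bar J>19$ and $d(2\bar J-35)=30-\frac92d+\frac12d^2>19$. Hence
\[
L(\bar J)\bar\Gamma^2<\frac{(15+d/4)^2}{19\,d}<\frac{45}d+3+\frac d4=M\,.
\]

For $\ell\geq7$ take $c=(\varrho+\frac1{\sqrt2})^2$ and $g=-\varrho/9$. Then $|E|=\sqrt2\varrho-\frac32\geq\varrho$ and $gE\geq\varrho^2/9$, so $\bar J\geq\frac{16}9\varrho^2>3\ell$. Moreover,
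\[
4\bar J-\frac{3|E|c}{d}\geq4\big(c+gE+\sqrt{gEc}\,\big)\geq\frac{11}2\varrho^2+4=11\ell+4\,.
\]
It follows that $L(\bar J)\leq\varrho^2d/(3|E|c)\leq\varrho d/(3c)$, and so
\[
L(\bar J)\bar\Gamma^2\leq\frac\varrho3\cdot\frac cd+\frac{2}{27}\varrho^2+\frac{|g|}{27}\,d\,.
\]
This is smaller than $M$ term by term, because $\sqrt2-\frac89>\frac13$ and
\[
(|g|+1)|E|-4g^2\geq\Big(\frac{\sqrt2}9-\frac4{81}\Big)\varrho^2>\frac2{27}\varrho^2 .
\]
This completes the proof of \eqref{claim}.

\emph{Step 4: the distance between the crossings.} At the minimum of $w$ on $[z_1,z_2]$ the inequality $F\leq0$ gives $w\geq q/(\ell+1)$. So $\sqrt{w_*/w}\leq1+1/(2\ell)$ on this interval. Using $F\leq0$ again to drop the term $\dot w^2F/(w(1-w))$ from \eqref{eqw}, we find that $V=\sqrt{w_*}-\sqrt w$ satisfies
\[
4\ddot V+(R^2-z)\dot V\geq-\ell\big(1+\sqrt{w_*/w}\,\big)V\geq-\big(2\ell+\tfrac12\big)V .
\]
The function $U=r^{(\ell+2)/2}e^{-r^2/8}V$ is positive between the two crossings, vanishes at both, and obeys
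\begin{equation}\label{sturm}
U_{rr}+QU\geq0,\qquad Q=\frac{\ell+3}4-\frac{\ell^2-6\ell-2}{4z}-\frac z{16}\,.
\end{equation}
If $\ell\geq7$, then
\begin{equation}\label{Q}
Q\leq\tfrac14\Big(\ell+3-\sqrt{\ell^2-6\ell-2}\,\Big)\leq2\,.
\end{equation}
Sturm comparison gives $\sqrt{z_2}-\sqrt{z_1}\geq\pi/\sqrt2>\frac32+\frac1{\sqrt2}$, which contradicts \eqref{claim}.

If $\ell=6$, we pass to $\xi=z^{1/3}$ and $\tilde U=\xi^{-1/4}U$. Then \eqref{sturm} becomes
\[
\tilde U_{\xi\xi}+\Big(\frac9{64}\,\xi(36-\xi^3)+\frac{13}{16\xi^2}\Big)\tilde U\geq0\,.
\]
The first term in the bracket is largest at $\xi^3=9$, where it is less than $7.9$. The second is less than $0.42$ for $z\geq2.7$. So the bracket is less than $2.9^2$, and $z_2^{1/3}-z_1^{1/3}\geq\pi/2.9>1.08$. Since $15^{1/3}-2.7^{1/3}<1.075$, this also contradicts \eqref{claim}.
\end{proof}

Three further remarks are in order.

\begin{rem}
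The dimension is decisive in Step~2. As $z$ and $\tau$ tend to zero, the right-hand side of \eqref{ric} reduces to $4\Gamma^2-(2\ell+2)\Gamma+2\ell$. This polynomial takes negative values only if $\ell^2-6\ell+1>0$, that is, $m+n\geq8$. The examples of \cite{aiv} show that Theorem~\ref{t1} fails in lower dimensions. For $u_t=\Delta u+u^\sigma$ the analogous nonexistence result, due to Mizoguchi \cite{miz}, holds above the Lepin exponent, and nontrivial shrinkers persist for a while after the oscillation has stopped. Under the hypotheses of Theorem~\ref{t1} there is no such intermediate range.
\end{rem}

\begin{rem}
By Huisken's monotonicity formula \cite{h}, the rescalings of a type~I singularity subconverge to a smooth shrinker. Consider a compact embedded bi-rotational flow, with $m,n$ as in Theorem~\ref{t1}, which develops a type~I singularity at the origin. Each component of the limit is invariant, and its image is embedded by the strong maximum principle. It is therefore the sphere, a cylinder or a doughnut. The smooth conical models which occur for $m+n\leq7$ are absent. The singularities modelled on the Simons cone, constructed by Vel\'azquez \cite{v}, are of type~II.
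\end{rem}

\begin{rem}
With different constants the proof also covers a two-dimensional factor, provided the other factor is large.
\begin{theorem}\label{t3}
The conclusion of Theorem~\ref{t1} holds for all $m,n\geq2$ with $m+n\geq34$.
\end{theorem}
\begin{proof}
We normalize $\gamma$ to start on the $y$-axis as before. Only the case $p=1$ is new, and now $\varrho\geq8$. In \eqref{J0} and \eqref{bar} the number $3\ell$ is replaced by $4\ell$, and \eqref{L} holds for $J>4\ell$ with
\[
L(J)=\frac{4(\ell-2)^2}{(\ell-1)(4J-14\ell-4)}\,.
\]

In Step~2 we keep $c=(\varrho-\frac32)^2$ and $g=\varrho/6$. Then $\bar J\geq(1.7\varrho-1.5)^2\geq\frac92\ell$, so $L(\bar J)\bar\Gamma\leq9\ell/(2E)\leq0.76\varrho$. Also $M-0.76\varrho\,\bar\Gamma\geq3c/D+gD-7>0$. Hence $\sqrt{z_1}\geq\varrho-\frac32$.

In Step~3 we take $c=(\varrho+1)^2$ and $g=-\varrho/7$. Then $|E|\geq\frac74\varrho$ and $gE\geq\varrho^2/4$, so $\bar J>4\ell$ and $4\bar J-3|E|c/d\geq14\ell+4$. It follows that $L(\bar J)\leq8\varrho d/(21c)$, and again $L(\bar J)\bar\Gamma^2<M$ term by term. Hence $\sqrt{z_2}\leq\varrho+1$.

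Finally, for $\ell\geq32$ the first bound in \eqref{Q} is less than $1.55$. So $\sqrt{z_2}-\sqrt{z_1}\geq\pi/\sqrt{1.55}>\frac52$, a contradiction.
\end{proof}
\end{rem}

Among the pairs with $m\leq n$ and $m+n\geq8$, this leaves only $m=2$, $6\leq n\leq31$. For these we have proved Theorem~\ref{t2} but not the full classification. We make no claim about the number of doughnuts.

\end{document}
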